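\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\EC}[1]{E_{\calc}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\title[Equivariant homology of graph products]
{Equivariant homology of graph products via commuting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kasprowski, Li and L\"uck on the
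equivariant homology of classifying spaces of graph products. All of its
assertions are read off from a single family of commuting idempotents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic setup}

The following objects are fixed throughout.
\begin{itemize}
\item $X$ is a finite simplicial graph with vertex set $V$, each vertex $v$
carries a group $W_v$, and $W$ is the resulting graph product, see
Section~\ref{sec:graph_products}. We write $\calp$ for the poset of simplices
of the flag complex $\Sigma$ of $X$. Its elements are the sets of pairwise
adjacent vertices, including $\emptyset$;

\item $\calh^?_*$ is an equivariant homology theory taking values in modules
over a commutative unital ring $\Lambda$, see Section~\ref{sec:homology};

\item $\calc$ is a non-empty class of finite groups that contains all
subgroups, quotients and isomorphic copies of its members;

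\item $\cale$ is a class of $\Lambda$-modules that contains the middle term of
a short exact sequence exactly when it contains both outer terms. Its
Grothendieck group with respect to short exact sequences is $G_0(\cale)$.
\end{itemize}

\subsection{Main result}

For each integer $n$ there is a covariant functor from groups to
$\Lambda$-modules given by
\[
F_n(G) \coloneqq \calh^G_n(\EC{G}),
\]
where $\EC{G}$ is the classifying space for the subgroups of $G$ lying in
$\calc$. We fix $n$ and abbreviate $F = F_n$. A simplex $\sigma \in \calp$
determines the subgroup $W(\sigma) = \prod_{v \in \sigma} W_v$ of $W$. Put
\[
S_\sigma \coloneqq \cok\Bigl(\bigoplus_{\tau \subsetneq \sigma} F(W(\tau))
\to F(W(\sigma))\Bigr)
\]
and let $p_\sigma \colon F(W(\sigma)) \to S_\sigma$ be the quotient map. For
$\tau \subseteq \sigma$ let $r_{\sigma,\tau}$ be the endomorphism of $W(\sigma)$
that replaces the coordinates outside $\tau$ by $1$. Finally, let
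$\ch_k(\sigma)$ be the set of chains
$\sigma = \sigma_0 \subsetneq \dots \subsetneq \sigma_k$ in $\calp$, and put
\[
n_\sigma \coloneqq \sum_{k \ge 0} (-1)^k \cdot |\ch_k(\sigma)|.
\]

Our aim is a new proof of the main theorem of~\cite{KLL}.

\begin{theorem}[Kasprowski--Li--L\"uck]\label{the:main}\
\begin{enumerate}
\item\label{the:main:colimit}
The inclusions $W(\sigma) \to W$ induce an isomorphism
\[
T \colon \colim_{\sigma \in \calp} F(W(\sigma)) \xrightarrow{\cong} F(W);
\]

\item\label{the:main:splitting}
Each $p_\sigma$ has a $\Lambda$-linear section $s_\sigma$, given explicitly by
\[
s_\sigma(p_\sigma(x)) = \sum_{\tau \subseteq \sigma}
(-1)^{|\sigma \setminus \tau|} \cdot F(r_{\sigma,\tau})(x).
\]
If $t_\sigma$ is an arbitrary $\Lambda$-linear section of $p_\sigma$ for each
$\sigma$, then the $t_\sigma$, followed by the structure maps of the colimit,
yield an isomorphism
\[
\bigoplus_{\sigma \in \calp} S_\sigma \xrightarrow{\cong}
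\colim_{\sigma \in \calp} F(W(\sigma));
\]

\item\label{the:main:Grothendieck}
If $F(W(\sigma))$ lies in $\cale$ for all $\sigma \in \calp$, then so does
$F(W)$, and
\[
[F(W)] = \sum_{\sigma \in \calp} n_\sigma \cdot [F(W(\sigma))]
\quad \text{in } G_0(\cale).
\]
\end{enumerate}
\end{theorem}

The idea is as follows. Killing the vertex group $W_v$ induces an idempotent
endomorphism $e_v$ of $F(W)$. These idempotents commute, so they split $F(W)$
into summands indexed by the subsets of $V$. For distinct non-adjacent vertices
$u$ and $v$ we have $(1-e_u)(1-e_v) = 0$, so only simplices contribute. This one
decomposition gives all three assertions.

\subsection{Relation to earlier work}

In~\cite[Sections~3 and~4]{KLL}, assertion~\eqref{the:main:colimit} is obtained
by an induction over flag subcomplexes, in which colimits are compared with
Mayer--Vietoris sequences. Assertion~\eqref{the:main:splitting} comes from a
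structure theorem for Mackey modules over $\calp$, with sections built along a
filtration by dimension. Assertion~\eqref{the:main:Grothendieck} uses the
vanishing of the higher homology of such modules and the bar resolution. We know
of no other proof of the general statement.

The proof below needs no induction, no Mackey modules and no homological algebra
over $\calp$. It shares with~\cite{KLL} the retractions onto the subgroups
spanned by sets of vertices, and the one geometric input,
Lemma~\ref{lem:amalgam}. The argument for that lemma is taken from there and is
given in full. Beyond the axioms and the basic properties of classifying spaces,
we quote only two standard facts about trees.

Splitting the value of a functor by commuting projections is the construction of
cross-effects due to Eilenberg and Mac~Lane~\cite{EM}. Theriault~\cite{Theriault}
uses the analogues of the $e_v$ to decompose loop spaces of polyhedral products.
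A non-equivariant model for our argument is the stable splitting of polyhedral
products by Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}. It is also indexed
by all sets of vertices, and for products formed from pointed spaces only the
simplices contribute. The counting identity~\eqref{eq:Moebius} is a form of
P.~Hall's description of the M\"obius function by chains, see~\cite{Rota}.

\tableofcontents

\section{Equivariant homology theories and amalgamated products}
\label{sec:homology}

This section fixes our conventions and supplies the geometric input.

We use equivariant homology theories in the sense of~\cite[Section~1]{Lueck2002},
with induction along all homomorphisms as in~\cite[Definition~2.1]{KLL}. Thus
every group $G$ has a homology theory $\calh^G_*$ on $G$-$CW$-pairs, and every
homomorphism $\alpha \colon H \to G$ gives natural maps
\[
\ind_\alpha \colon \calh^H_*(Z) \to \calh^G_*(G \times_\alpha Z).
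\]
We need only that these maps respect identities and composition, under the
canonical identifications of induced spaces, and that $\ind_\alpha$ is bijective
when $\alpha$ is injective.

A $G$-$CW$-complex is a model for $\EC{G}$ if its $H$-fixed set is contractible
for all subgroups $H$ in $\calc$ and empty for all other subgroups. Every
$G$-$CW$-complex with isotropy groups in $\calc$ has exactly one $G$-homotopy
class of $G$-maps to such a model, see~\cite[Section~1]{Lueck2005}. In
particular, any $G$-map between two models is a $G$-homotopy equivalence. The map
$F_n(\alpha)$ is $\ind_\alpha$ followed by the map induced by a $G$-map
$G \times_\alpha \EC{H} \to \EC{G}$. Such a $G$-map exists because $\calc$ is
closed under quotients, and its uniqueness up to $G$-homotopy makes $F_n$ a
functor.

\begin{lemma}\label{lem:amalgam}
Let $G = G_1 \ast_{G_0} G_2$ be an amalgamated product in which $G_0$ is a
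retract of $G_1$. Then the map $F_n(G_1) \oplus F_n(G_2) \to F_n(G)$ induced by
the inclusions is surjective.
\end{lemma}

\begin{proof}
Put $E = \EC{G}$ and $h_*(Z) = \calh^G_*(Z \times E)$ for a $G$-$CW$-complex $Z$.
For a subgroup $H \subseteq G$, the restriction of $E$ is a model for $\EC{H}$,
and $[g,x] \mapsto (gH,gx)$ is a $G$-homeomorphism
$G \times_H E \to G/H \times E$. Hence induction gives an isomorphism
$F_*(H) \cong h_*(G/H)$. For $H \subseteq K \subseteq G$, inducing the action map
$K \times_H E \to E$ up to $G$ gives the projection
$G/H \times E \to G/K \times E$. Since induction is natural and respects
composition, $F_*(H) \to F_*(K)$ corresponds to $h_*(G/H) \to h_*(G/K)$.

Let $Y$ be the graph with vertex set $G/G_1 \amalg G/G_2$ and edge set $G/G_0$,
where $gG_0$ joins $gG_1$ to $gG_2$. It is a tree~\cite[I.4.1, Theorem~7]{Serre},
and the fixed set of any finite subgroup of $G$ is a non-empty
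subtree~\cite[I.6.1 and I.6.3.1]{Serre}. So $Y \times E$ is again a model for
$\EC{G}$, and the projection induces $h_*(Y) \cong h_*(G/G)$.

Cutting the edges at their midpoints writes $Y$ as the union of the mapping
cylinders of $G/G_0 \to G/G_1$ and $G/G_0 \to G/G_2$, which meet in $G/G_0$. The
associated Mayer--Vietoris sequence for $h_*$ therefore reads
\[
F_n(G_1) \oplus F_n(G_2) \to F_n(G) \xrightarrow{\partial} F_{n-1}(G_0)
\to F_{n-1}(G_1) \oplus F_{n-1}(G_2),
\]
where the outer maps are induced by the inclusions, up to sign. The last map is
injective because $G_0$ is a retract of $G_1$. Thus $\partial = 0$, and the first
map is onto.
\end{proof}

\section{Graph products and commuting idempotents}
\label{sec:graph_products}

Here we decompose $M \coloneqq F(W)$ into summands indexed by the simplices of
$\Sigma$.

For $J \subseteq V$, the \emph{graph product} $W(J)$ is obtained from the free
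product of the groups $W_v$, $v \in J$, by making $W_u$ commute with $W_v$
whenever $u,v \in J$ are adjacent~\cite{Green}. Thus $W = W(V)$. Let
$i_J \colon W(J) \to W$ be the identity on each $W_v$ with $v \in J$. Let
$q_J \colon W \to W(J)$ be the identity on these groups and trivial on the other
vertex groups. Put $r_J = i_J \circ q_J$. Evaluating on vertex groups shows
\[
q_J \circ i_J = \id \qquad \text{and} \qquad r_J \circ r_K = r_{J \cap K}.
\]
By the first equation we may regard $W(J)$ as a subgroup of $W$ and identify
$F(W(J))$, via $F(i_J)$, with the submodule
\[
M(J) \coloneqq F(r_J)(M) \subseteq M.
\]
For $J \subseteq K$ the map $F(W(J)) \to F(W(K))$ then becomes the inclusion
$M(J) \subseteq M(K)$. By the second equation, the endomorphisms
\[
e_v \coloneqq F(r_{V \setminus \{v\}}), \qquad v \in V,
\]
of $M$ are commuting idempotents, and $F(r_J) = \prod_{v \notin J} e_v$. Define
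\[
\pi_J \coloneqq \prod_{v \in J} (1 - e_v) \cdot \prod_{v \notin J} e_v
\qquad \text{and} \qquad M_J \coloneqq \pi_J(M).
\]

\begin{lemma}\label{lem:decomposition}
We have
\[
M = \bigoplus_{\tau \in \calp} M_\tau \qquad \text{and} \qquad
M(\sigma) = \bigoplus_{\tau \subseteq \sigma} M_\tau
\quad \text{for } \sigma \in \calp,
\]
and $\pi_\tau$ is the projection onto the summand $M_\tau$.
\end{lemma}

\begin{proof}
Expanding $1 = \prod_{v \in V} \bigl((1-e_v) + e_v\bigr)$ gives
$1 = \sum_{J \subseteq V} \pi_J$. The $\pi_J$ are idempotent, and
$\pi_J \pi_K = 0$ for $J \neq K$, because this product contains a factor
$e_v(1-e_v)$. Hence $M = \bigoplus_{J \subseteq V} M_J$, with projections
$\pi_J$. On $M_J$ the map $e_v$ is zero if $v \in J$ and the identity otherwise.
So $F(r_K)$ is the identity on $M_J$ if $J \subseteq K$ and zero otherwise, which
gives $M(K) = \bigoplus_{J \subseteq K} M_J$.

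It remains to show that $M_J = 0$ if $J \notin \calp$. Such a $J$ contains
distinct non-adjacent vertices $u$ and $v$. Every vertex and every edge of $X$
lies in $V \setminus \{u\}$ or in $V \setminus \{v\}$, so comparing presentations
gives
\[
W = W(V \setminus \{u\}) \ast_{W(V \setminus \{u,v\})} W(V \setminus \{v\}).
\]
The amalgamated subgroup is a retract of $W$, hence of the first factor.
Lemma~\ref{lem:amalgam} now says $M = e_u(M) + e_v(M)$. Therefore
$(1-e_u)(1-e_v) = 0$, and this is a factor of $\pi_J$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}

We now read off the three assertions from Lemma~\ref{lem:decomposition}.

\begin{proof}
\eqref{the:main:colimit}
We check that $M$, with the inclusions $M(\sigma) \subseteq M$, has the universal
property of the colimit. Let $f_\sigma \colon M(\sigma) \to N$,
$\sigma \in \calp$, be homomorphisms compatible with restriction. A common
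extension $f \colon M \to N$ must agree with $f_\tau$ on $M_\tau$, and this rule
defines a unique homomorphism on $M = \bigoplus_{\tau \in \calp} M_\tau$. It
does extend $f_\sigma$, since $f_\sigma$ agrees with $f_\tau$ on each summand
$M_\tau$ of $M(\sigma)$.

\medskip\noindent
\eqref{the:main:splitting}
The kernel of $p_\sigma$ is
$\sum_{\tau \subsetneq \sigma} M(\tau) = \bigoplus_{\tau \subsetneq \sigma} M_\tau$.
So we may identify $S_\sigma$ with $M_\sigma$ and $p_\sigma$ with the restriction
of $\pi_\sigma$ to $M(\sigma)$. The inclusion $M_\sigma \subseteq M(\sigma)$ is a
section $s_\sigma$. It is given by the stated formula, because multiplying out
yields
\[
\pi_\sigma = \sum_{\tau \subseteq \sigma}
(-1)^{|\sigma \setminus \tau|} \cdot F(r_\tau),
\]
and $r_\tau$ restricts to $r_{\sigma,\tau}$ on $W(\sigma)$.

Now let arbitrary sections $t_\sigma \colon M_\sigma \to M(\sigma)$ be given. The
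map in question, followed by the isomorphism $T$, is the endomorphism $t$ of $M$
that equals $t_\sigma$ on $M_\sigma$. The difference $t - 1$ sends $M_\sigma$ into
$\ker(p_\sigma) = \bigoplus_{\tau \subsetneq \sigma} M_\tau$. Hence $t-1$ is
nilpotent and $t$ is invertible.

\medskip\noindent
\eqref{the:main:Grothendieck}
The class $\cale$ is closed under direct summands and finite direct sums. So it
contains each $M_\tau$, which is a summand of $M(\tau)$, and thus also $M$.
Deleting the first term of a chain shows
$|\ch_k(\tau)| = \sum_{\sigma \supsetneq \tau} |\ch_{k-1}(\sigma)|$ for
$k \ge 1$, while $|\ch_0(\tau)| = 1$. Hence
$n_\tau = 1 - \sum_{\sigma \supsetneq \tau} n_\sigma$, that is,
\begin{equation}\label{eq:Moebius}
\sum_{\sigma \in \calp,\ \sigma \supseteq \tau} n_\sigma = 1
\qquad \text{for every } \tau \in \calp.
\end{equation}
We conclude
\[
\sum_{\sigma \in \calp} n_\sigma \cdot [M(\sigma)]
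= \sum_{\sigma \in \calp} \sum_{\tau \subseteq \sigma} n_\sigma \cdot [M_\tau]
= \sum_{\tau \in \calp} [M_\tau] = [M]. \qedhere
\]
\end{proof}

\begin{remark}
Our $s_\sigma$ is a closed form of the section in~\cite[Section~4]{KLL}. That
section is induced by the product, over $-1 \le d < \dim(\sigma)$, of the
endomorphisms $1 - \sum_{\mu \subseteq \sigma,\, \dim(\mu) = d} F(r_{\sigma,\mu})$
of $M(\sigma)$. Each factor acts on each $M_\tau$ by an integer. All factors are
the identity on $M_\sigma$, and for $\tau \subsetneq \sigma$ the factor with
$d = \dim(\tau)$ is zero on $M_\tau$. So the product is the restriction of
$\pi_\sigma$.
\end{remark}

\begin{remark}
The proof also gives the inverse of $T$. By~\eqref{eq:Moebius}, the map
$\sum_{\sigma \in \calp} n_\sigma \cdot F(r_\sigma)$ is the identity on every
$M_\tau$, hence on $M$. If $\kappa_\sigma$ denotes the structure map from
$F(W(\sigma))$ to the colimit, it follows that
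\[
T^{-1} = \sum_{\sigma \in \calp} n_\sigma \cdot \kappa_\sigma \circ F(q_\sigma).
\]
\end{remark}

\end{document}
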